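\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}{Question}[section]
\def\htop{\mathsf{h_{top}}}
\def\hbor{\mathsf{h_{bor}}}
\def\dist{\operatorname{dist}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\begin{document}

\title[The exact range of Borel and finitary universality]{The exact range of Borel and finitary universality for systems with the weak specification property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism of a Polish space with finite entropy Borel embeds in every system with weak specification and larger entropy if and only if it has no uniformly recurrent point. An ergodic process embeds finitarily in all such systems if and only if its support is not minimal. In particular the null set in Burguet's universality theorem cannot be removed, and his question on finitary embeddings has a negative answer. We also show that topological universality extends to expansive systems with bounded gaps, and fails for subshifts with any unbounded gap function.
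\end{abstract}
\maketitle

\section{Introduction}

A system is universal when it contains a copy of every aperiodic system of smaller entropy. We ask how regular these copies can be under a specification property.

A \textbf{topological system} $(Y,S)$ is a homeomorphism of a compact metric space $(Y,d)$. A \textbf{Borel system} $(X,T)$ is an automorphism of a standard Borel space. Its entropy $\hbor(T)$ is the supremum of the entropies of its invariant probability measures, or $0$ if there are none. A set is \textbf{full} when all these measures give it mass one. A \textbf{Borel embedding} is an equivariant Borel injection. An embedding defined on a full set is \textbf{almost Borel}. It is \textbf{finitary} for a measure $\mu$ when its restriction to a set of $\mu$-measure one is continuous.

Two points $y,y'$ are \textbf{$\epsilon$-close on} $I\subset\Z$ when $d(S^iy,S^iy')\le\epsilon$ for all $i\in I$. A nondecreasing function $L$ from the positive integers to themselves is a \textbf{gap function} at scale $\epsilon$ when the following holds. Given finite intervals $I_1<\dots<I_p$, with at least $L(|I_j|)$ integers between $I_{j-1}$ and $I_j$, and points $y_1,\dots,y_p$, some $y$ is $\epsilon$-close to $y_j$ on $I_j$ for every $j$. The system has the \textbf{almost weak specification property} when at every scale it has a gap function with $L(n)/n\to0$. It has the \textbf{weak specification property} when these functions can be taken constant. \textbf{Bowen's specification} asks in addition that $y$ can be chosen with $S^Py=y$, for any given $P>\max I_p-\min I_1+L$. For a subshift, a gap function with no mention of scale refers to exact agreement on the intervals $I_j$.\\

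Mixing subshifts of finite type are universal for topological embeddings of aperiodic subshifts by Krieger \cite{Kri}, and for almost Borel and Borel embeddings by Hochman \cite{H1,H2}. Following work of Quas and Soo \cite{QS}, Burguet \cite{Bu} proved that subshifts with weak specification are topologically universal, and that all systems with almost weak specification are almost Borel universal. Chandgotia and Meyerovitch \cite{CM} extended the second result to a larger class of $\Z^d$-actions. Chandgotia and Unger \cite{CU} removed the null set for certain symbolic sources and targets.

Three problems were left. Can the null set in Burguet's theorem be removed \cite[\S5.4]{OQ}? For an aperiodic subshift, can the embedding be made continuous on a full set \cite[Question 1.1]{Bu}? Does every subshift with almost weak specification have the coded form of this property, and hence topological universality, as expected in \cite[\S2.4]{Bu}? We settle all three.

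Our main result determines when nothing has to be discarded. Recall that a point is \textbf{uniformly recurrent} when it returns to each of its neighborhoods with bounded gaps. Every Borel system is isomorphic to a homeomorphism of a Polish space.

\begin{theo}\label{borel}
Let $T$ be a homeomorphism of a Polish space $X$, and let $X^\circ$ be the set of points which are not uniformly recurrent.
\begin{enumerate}
\item Let $(Y,S)$ have weak specification and positive entropy, and assume that $h(\mu)<\htop(S)$ for every ergodic probability measure $\mu$ on $X^\circ$. Then the whole of $X^\circ$ Borel embeds in the set of points of $Y$ with dense orbit.
\item If $X^\circ\ne X$, there are zero-dimensional systems with weak specification and arbitrarily large finite entropy which receive no equivariant Borel map from $X$.
\end{enumerate}
\end{theo}

The obstruction in (2) is present even without invariant probability measures: take an invariant dense $G_\delta$ set of measure zero in a Sturmian subshift. The finitary problem has a parallel answer.

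\begin{theo}\label{finitary}
Let $\mu$ be a nonatomic ergodic measure on a full shift over a finite alphabet. Then $\mu$ embeds finitarily in every system $(Y,S)$ with weak specification and $\htop(S)>h(\mu)$ if and only if the support of $\mu$ is not minimal.
\end{theo}

Under Burguet's original hypothesis, the discarded set can be made null for any prescribed measure, invariant or not.

\begin{theo}\label{nonsing}
Let $(Y,S)$ have almost weak specification. Let $(X,T)$ be an aperiodic Borel system with $\hbor(T)<\htop(S)$, and let $\lambda$ be a $\sigma$-finite Borel measure on $X$. Then some invariant full set $X'$ with $\lambda(X\setminus X')=0$ Borel embeds in the set of points of $Y$ with dense orbit.
\end{theo}

For $\lambda=0$ this gives Theorems 1.2 and 4.1 of \cite{Bu}. For quasi-invariant $\lambda$ it is a version of Krengel's generator theorem \cite{Kre} with an arbitrary such target. Next we extend the topological theorem of \cite{Bu} and show that its assumption on the gaps is optimal.

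\begin{theo}\label{top}
\begin{enumerate}
\item Let $(Y,S)$ be expansive with weak specification. Then every aperiodic subshift of entropy less than $\htop(S)$ embeds topologically in $Y$.
\item Let $L$ be any unbounded nondecreasing function, and let $(X,T)$ be a homeomorphism of a Polish space with a uniformly recurrent point. There are subshifts with gap function $L$, arbitrarily large entropy and no periodic point which receive no equivariant Borel map from $X$.
\end{enumerate}
\end{theo}

The coded property of \cite[Definition 2.2]{Bu} produces periodic points, so it does not follow from almost weak specification. Burguet's finitary question fails for every source.

\begin{cor}\label{cor}
For every nonempty aperiodic subshift $X$ there is a system $Y$ of larger finite entropy such that no equivariant map from a full subset of $X$ to $Y$ is continuous. One can take for $Y$ a system with weak specification, or a subshift with almost weak specification. If all powers of the shift are minimal on $X$, one can take a system with Bowen's specification, which moreover receives no equivariant Borel map from $X$.
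\end{cor}

We do not settle the following.

\begin{ques}
Do Theorem \ref{borel}(1) and the positive half of Theorem \ref{finitary} hold for targets with almost weak specification only?
\end{ques}

Let us describe the method. As in \cite{Bu,CM}, we write the source on a pseudo-orbit and glue it at finer and finer scales. An orbit which is not uniformly recurrent makes arbitrarily long excursions away from some set that it visits. We put the long gaps inside these excursions, much as Keane and Smorodinsky \cite{KS} use long runs as markers. The construction then converges everywhere. We have no control inside the gaps, so each gap is surrounded by a much longer warning signal, which gives injectivity.

Conversely, a Borel map on a minimal system generically fixes coordinates along a syndetic set of times. This observation is due to Gao, Jackson, Krohne and Seward \cite{GJKS}; see also \cite{CU,IM}. We build targets which have specification only because long gaps are allowed to reset a rigid structure. A uniformly recurrent source cannot use all these resets.

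Section 2 contains the basic coding lemma and the proof of Theorem \ref{top}(1). The other embeddings are built in Section 3, and the counterexamples in Section 4.

\section{Topological embedding in expansive systems}

\subsection{Recognizable tiles}
Given $\epsilon>0$, integers $g<n$ and a finite set $E\subset Y$, a \textbf{tile} is a pair $(p,a)\in\Z\times E$, with \textbf{start} $p$ and \textbf{label} $a$. A \textbf{tiling} is a bi-infinite sequence of tiles whose consecutive starts differ by $n$ or $n+1$. A point $y$ \textbf{follows} the tile $(p,a)$ when $S^py$ is $2\epsilon$-close to $a$ on $[0,n-g)$. The next lemma is a variant of the construction of admissible specifications in \cite{Bu}.

\begin{lemma}\label{code}
Let $(Y,S)$ have almost weak specification and let $0<\alpha<\htop(S)$. There is $\epsilon>0$ with the following property. For every sublinear gap function $L$ at scale $\epsilon$ and all large $n$, with $g=L(n)$, there is $E\subset Y$ with $\sharp E\ge e^{\alpha n}$ such that:

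if $y$ follows a tile $(p,a)$, and follows every tile of a tiling $\tau$ which starts within distance $n+1$ of $p$, then $(p,a)$ belongs to $\tau$.
\end{lemma}

\begin{proof}
Fix $\alpha<\beta<\htop(S)$ and $\rho>0$ such that for all large $m$ there is an $(m,\rho)$-separated set $F_m$ with $\sharp F_m\ge e^{\beta m}$. Thus distinct points of $F_m$ are not $\rho$-close on $[0,m)$. Partition $Y$ into $C$ cells of diameter at most $\rho/2$. Choose an integer $q$ with $(\log C)/q<\alpha$ and let $\epsilon=\rho/(24q)$. Put $m=\lceil\sqrt n\rceil$, $l=n-m-2g$ and $t=m+g=o(n)$. We say that two points \emph{match} on an interval when they are $6\epsilon$-close on it. We thin out $F_l$ in three steps.

First, any point matches at most one element of $F_m$ on $[0,m)$. By averaging, there is $o\in F_m$ such that at most $n\,\sharp F_l/\sharp F_m$ points $b\in F_l$ have an iterate $S^jb$, $0\le j\le l-m$, matching $o$ on $[0,m)$. Discard these points.

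Second, discard every $b$ which matches $S^sb$ on $[0,l-s)$ for some $1\le s\le t$. For fixed $s$, such a point is determined by the cells of $S^ib$ at the times $i\in[0,l)$ with $(i\bmod qs)<s$, because $\rho/2+12q\epsilon\le\rho$. So at most $tC^{l/q+t}$ points are lost. For large $n$, at least half of $F_l$ survives these two steps.

Third, call $b$ and $b'$ neighbors if, for some $|s|\le t$, we have $d(S^ib,S^{i+s}b')\le6\epsilon$ whenever $i,i+s\in[0,l)$. Given $b$ and $s$, the point $b'$ is determined by its cells at the $|s|$ remaining times. So $b$ has at most $(2t+1)C^t=e^{o(n)}$ neighbors. A greedy choice gives a set $F$ of at least $e^{\alpha n}$ survivors, no two of which are neighbors.

For $b\in F$ choose $a(b)$ which is $\epsilon$-close to $o$ on $[0,m)$ and to $S^{-t}b$ on $[t,n-g)$. These points are distinct, and they form the set $E$.

Now let $y$, $(p,a(b))$ and $\tau$ be as in the statement, and let $p'\le p<p''$ be consecutive starts of $\tau$. By the first step, $[p,p+m)$ is not contained in $[p'+t,p'+n-g)$. Hence $p'$ or $p''$ has the form $p-s$ with $|s|\le t$. If $a(b')$ is the label of that tile, then $d(S^ib,S^{i+s}b')\le 6\epsilon$ whenever $i,i+s\in[0,l)$. The third step gives $b=b'$, and the second gives $s=0$.
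\end{proof}

\subsection{Embedding the space of tilings}
The tilings form a mixing subshift of finite type with entropy at least $(\log\sharp E)/(n+1)$. Every aperiodic subshift of smaller entropy embeds topologically in it by Krieger's theorem \cite{Kri}. So it suffices to embed the space of tilings in $Y$. We use a substitute for Bertrand's synchronizing word \cite{Be}.

\begin{proof}[Proof of Theorem \ref{top}(1)]
Take $\alpha$ and $\epsilon$ as in Lemma \ref{code}. Let $\gamma>0$ be such that two points which are $\gamma$-close on $\Z$ are equal. Put $\eta=\min(\epsilon,\gamma)/6$ and let $L$ be a constant gap function at scale $\eta$. Cover $Y$ by finitely many closed sets $C$, any two points of which are $\eta$-close on $[0,L]$. Let $P_C$ be the set of pairs $(u,v)$ for which there is $y\in C$ such that $y$ is $\eta$-close to $u$ on $(-\infty,0]$ and $S^{L+1}y$ is $\eta$-close to $v$ on $[0,\infty)$. These closed sets cover $Y^2$, by specification and compactness. So one of them contains a product of closed balls $B(u,2\eta')\times B(v,\eta')$ with $0<\eta'\le\eta$. Fix this $C$ and a point $c\in C$.

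By expansiveness there is $N$ such that points which are $\gamma$-close on $[-N,N]$ are at distance at most $\eta'$. Let $G-1$ be a constant gap function at scale $\eta'$. Apply Lemma \ref{code} with $g=2G+L$ and a large $n>N+L$.

Given a tiling $(p_j,a_j)_j$, put $s_j=p_j-G$ and $b_j=s_{j+1}-L-1$. Choose $x_j$ such that $S^{s_j}x_j\in B(v,\eta')$, $S^{b_j}x_j\in B(u,\eta')$, and $S^{p_j}x_j$ is $\eta'$-close to $a_j$ on $[0,n-g)$. We let $S^{p_j}x_j$ depend only on $a_j$ and $p_{j+1}-p_j$.

Starting from any index with $y_j=x_j$, we construct points $y_j$ which are $\eta$-close to $x_j$ on $[s_j,\infty)$. Such a point satisfies $S^{b_j}y_j\in B(u,2\eta')$, by the choice of $N$. So there is $y_{j+1}\in S^{-b_j}C$ which is $\eta$-close to $y_j$ on $(-\infty,b_j]$ and to $x_{j+1}$ on $[s_{j+1},\infty)$.

For $k\ge j$ the point $y_k$ is $2\eta$-close to $y_j$ on $(-\infty,b_j]$. Indeed, if this holds for $j+1$, then $y_k$ is $\eta'$-close to $y_{j+1}$ on $(-\infty,b_j]$, and so it holds for $j$. By compactness, some $y$ is $3\eta$-close to $x_j$ on $[s_j,b_j]$ and to $S^{-b_j}c$ on $(b_j,s_{j+1})$, for all $j\in\Z$. This point is unique since $6\eta\le\gamma$. It therefore depends continuously and equivariantly on the tiling. It follows every tile, so it determines the tiling by Lemma \ref{code}.
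\end{proof}

\section{Borel and finitary embeddings in systems with specification}

\subsection{Marker systems}\label{setup}
Let $(Y,S)$ have almost weak specification, let $\A$ be a finite alphabet and let $0<\alpha'<\alpha<\htop(S)$. Fix $0<\delta<1/4$ with $\alpha'+\delta\log\sharp\A<\alpha$, and an integer $K\ge400/\delta$. Let $\epsilon$ be given by Lemma \ref{code}. For $k\ge1$ put $\epsilon_k=2^{1-k}\epsilon$ and let $L_k$ be a sublinear gap function at scale $\epsilon_k$. We take $L_k$ constant if $Y$ has weak specification.

Let $n$ be large, let $g=L_1(n)$, and let $E$ be as in Lemma \ref{code}. Put $c=\lceil\delta(n+1)\rceil\le n/3$. Let $W\subset\A^{n+1}$ satisfy $\sharp W\le e^{\alpha'n}$. Since $n$ is large, we may identify
\[
\{\mathsf{warning},\mathsf{blank}\}\sqcup(W\times\A^c)
\]
with a subset of $E$. Finally consider integers $r_k$, $k\ge1$, such that
\[
r_1\ge3n,\qquad r_{k+1}\ge D_k,\qquad\text{where } R_k:=Kr_k\text{ and }D_k:=2^kKR_k .
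\]

\begin{defi}
A \textbf{marker system} on a shift-invariant Borel set $X\subset\A^\Z$ is a sequence of equivariant Borel maps $x\mapsto M_k(x)\subset\Z$, $k\ge0$, such that for every $x\in X$:
\begin{itemize}
\item[(M1)] each $M_k(x)$ is unbounded in both directions, and consecutive elements of $M_0(x)$ differ by $n$ or $n+1$;
\item[(M2)] for $k\ge1$, consecutive elements $m<m'$ of $M_k(x)$ satisfy $m'-m\ge D_k$ and $k+L_{k+1}(m'-m)\le r_k$;
\item[(M3)] for each $i\in\Z$ we have $\dist(i,M_k(x))\ge2D_k$ for all large $k$;
\item[(M4)] the union of the intervals $[p,p+n]$ with $p\in M_0(x)$ and $x_{[p,p+n]}\notin W$ has upper density at most $\delta/4$ in $\mathbb N$.
\end{itemize}
\end{defi}

\begin{prop}\label{embed}
A set $X$ with a marker system Borel embeds in the set of points of $Y$ with dense orbit.
\end{prop}

The proof occupies the next three subsections, where levels $j,k$ are positive unless stated otherwise. If $I$ is an interval with $|I|\ge D_k$, at most $3|I|/D_k$ points of $M_k(x)$ lie within $5R_k$ of $I$. Summing over $k$, we get for every finite interval $I$
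\begin{equation}\label{dens}
\sharp\{i\in I:\ \dist(i,M_k(x))\le5R_k\text{ for some $k$ with }D_k\le|I|\}\le\frac{33|I|}{K}.
\end{equation}

\subsection{The tiling associated to a point}\label{tiling}
We define a tiling $\tau(x)$ with set of starts $M_0(x)$. The tile at $p$ has label $\mathsf{warning}$ if $\dist(p,M_k(x))\le R_k$ for some $k$. It is a \textbf{data tile} if $x_{[p,p+n]}\in W$ and $\dist(p,M_k(x))>4R_k$ for all $k$. The other tiles have label $\mathsf{blank}$.

Let $P(x)$ be the set of starts of data tiles. Call the integers of $P(x)+[0,n]$ \textbf{covered}, and those of $P(x)+[0,c)$ \textbf{slots}. For large $N$, by (M3), no level with $D_k>N$ has a marker within $5R_k$ of $[0,N)$. So by \eqref{dens} and (M4) the uncovered integers have upper density at most $\delta/4+33/K\le\delta/3$. The slots have lower density at least $\delta(1-\delta/3)>\delta/3$.

We move the uncovered letters to the slots by bracket matching, as in Me\v{s}alkin's code \cite{Me}. Put an opening bracket at each uncovered integer and a closing bracket at each slot, and match brackets in the usual way. By the density estimates, every opening bracket is matched. A slot matched with an uncovered integer $i$ stores the letter $x_i$. Any other slot stores a fixed letter. The label of the data tile at $p$ is the word $x_{[p,p+n]}$ together with the $c$ letters stored in its slots.

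The matching depends only on $P(x)$. Hence \emph{the data tiles of $\tau(x)$ determine $x$}.

\subsection{Gluing at all scales}
Fix $z\in Y$ with dense forward orbit; it exists because $Y$ is topologically mixing. We define sequences $\omega^k\in(Y\cup\{*\})^\Z$, $k\ge0$. Each consists of finite pieces of orbits, and a piece of length $l$ is preceded by at least $L_{k+1}(l)$ symbols $*$.

For each tile $(p,a)$ of $\tau(x)$ put $\omega^0_{p+i}=S^ia$ for $0\le i<n-g$, and put $*$ elsewhere. Suppose that $\omega^{k-1}$ is defined, and let $m<m'$ be consecutive in $M_k(x)$.
\begin{itemize}
\item On $(m+r_k,m'-r_k)$ let $\omega^k$ be a single piece of orbit with $d(\omega^k_i,\omega^{k-1}_i)\le\epsilon_k$ whenever $\omega_i^{k-1}\neq*$. It exists by specification.
\item On $[m-r_k,m+r_k]$ put $\omega^k_{m+i}=S^iz$ for $0\le i<k$, and $*$ elsewhere.
\end{itemize}
By (M2) the gaps of $\omega^k$ are long enough. In the first item we make one choice for each finite word read in $\omega^{k-1}$, regardless of its position. By induction only countably many words occur. So $x\mapsto\omega^k$ is Borel and equivariant.

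By (M3), for each $i$ and all large $k$, the integers $i$ and $i+1$ lie in a single interval of the first kind. Hence $\omega^k$ converges coordinatewise to the orbit of a point $\phi(x)$, and $\phi$ is Borel and equivariant. Let
\[
U(x)=\{i:\ \dist(i,M_k(x))\le r_k\text{ for some }k\}.
\]
Since $\sum_k\epsilon_k=2\epsilon$,
\begin{equation}\label{follow}
\phi(x)\text{ follows every tile $(p,a)$ of $\tau(x)$ with }[p,p+n]\cap U(x)=\emptyset .
\end{equation}

The orbit of $\phi(x)$ is dense. Indeed, take any $k_0$ and $i\in M_{k_0}(x)$. Let $k\ge k_0$ be the largest level with a marker $m\in M_k(x)$ within $R_k$ of $i$. For $j>k$ we have $\dist(m,M_j(x))>R_j-R_k\ge r_j+k$. So $S^m\phi(x)$ is $\epsilon_k$-close to $z$ on $[0,k)$.

\subsection{Injectivity}
Suppose that $\phi(x)=\phi(x')$, and let $p\in P(x)$. We claim that
\begin{equation}\label{far}
\dist(p,M_k(x'))>R_k\quad\text{for all }k.
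\end{equation}

Otherwise, by (M3), there is a largest $k$ for which some $m\in M_k(x')$ satisfies $|m-p|\le R_k$. Let $I=[m-R_k,m+R_k]$. We choose $i\in I$ such that $2r_k<|i-m|\le R_k-r_k$ and
\[
\dist\big(i,M_j(x)\cup M_j(x')\big)>5R_j\quad\text{for all }j<k.
\]
This is possible, because by \eqref{dens} these conditions exclude at most $66|I|/K+7r_k<|I|$ integers. Put $J=[i-r_1,i+r_1]\subset I$.

The interval $J$ misses $U(x')$. For levels $j\le k$ this follows from the choice of $i$ and the spacing of $M_k(x')$. For $j>k$, the maximality of $k$ gives $\dist(i,M_j(x'))>R_j-2R_k\ge2r_j$.

Moreover $\dist(J,M_j(x))>R_j$ for every $j$. For $j<k$ this follows from the choice of $i$. For $j\ge k$ it holds because $J\subset[p-2R_k,p+2R_k]$ and $\dist(p,M_j(x))>4R_j$. So $J$ misses $U(x)$, and no warning tile of $\tau(x)$ starts in $J$.

Take $q\in M_0(x')\cap[i-n,i]$. The tile of $\tau(x')$ at $q$ is a warning tile, since $q\in I$. By \eqref{follow}, the point $\phi(x)=\phi(x')$ follows this tile and all tiles of $\tau(x)$ starting within $n+1$ of $q$. By Lemma \ref{code} this warning tile belongs to $\tau(x)$. This contradiction proves \eqref{far}.

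By \eqref{far} the interval $[p-r_1,p+r_1]$ misses both $U(x)$ and $U(x')$. Using \eqref{follow} and Lemma \ref{code} again, the data tile of $\tau(x)$ at $p$ belongs to $\tau(x')$, with the same label. By symmetry the two tilings have the same data tiles, so $x=x'$. This proves Proposition \ref{embed}.\qed

\subsection{Construction of marker systems}
We use two theorems of Hochman. Let $\Lambda$ be a mixing subshift of finite type with positive entropy. An aperiodic Borel system with $\hbor(T)<\htop(\Lambda)$ has an invariant full set which Borel embeds in $\Lambda$ \cite{H1}. A Borel system with no invariant probability measure Borel embeds in $\Lambda$ \cite[Theorem 1.1 and the remark after it]{H2}. Taking two disjoint copies of a suitable $\Lambda$, we obtain the following.

\begin{lemma}[Hochman]\label{hoch}
An aperiodic Borel system with $\hbor(T)<\alpha'$ Borel embeds in a subshift with topological entropy less than $\alpha'$.
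\end{lemma}

We also use a standard fact \cite[\S4]{KST}: in an aperiodic Borel system, each Borel set has a Borel subset which is maximal among its subsets whose points are at least $N$ apart along orbits. We call it a maximal $N$-separated subset.

In the next two proofs we choose $\hbor(T)<\alpha'<\alpha<\htop(S)$ and regard the source as a subset of the subshift of Lemma \ref{hoch}. We let $W$ be the set of all words of length $n+1$ of this subshift, so that (M4) is trivial. We obtain $M_0$ by cutting the gaps of a maximal $n^2$-separated set into pieces of lengths $n$ and $n+1$, according to a fixed rule.

\begin{proof}[Proof of Theorem \ref{borel}(1)]
Call a Borel set $A$ a \emph{sparse section} if, for every $x$, the set $A(x)=\{i:T^ix\in A\}$ is nonempty and misses arbitrarily long intervals. The system $X^\circ$ has one: on each orbit, take the first set of a countable base whose visit times have these two properties. Having a sparse section passes to invariant Borel subsets and to disjoint unions, and it implies aperiodicity.

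Consider first a Borel system with a sparse section $A$ and with $\hbor(T)<\htop(S)$. The functions $L_k$ are constant, and we choose the radii so that $r_k\ge k+L_{k+1}$. The sets
\[
B_k(x)=\{i:\dist(i,A(x))>3D_k\}
\]
are nonempty. If one of them is bounded on one side, an extreme point of the first such set selects a point of the orbit in a Borel way. On such orbits we replace $A$ by the selected point. Now all the sets $B_k(x)$ are unbounded in both directions. Let $M_k$ be a maximal $D_k$-separated subset of $B_k$. Then (M1)--(M3) hold everywhere, and Proposition \ref{embed} gives the embedding.

In general, fix a mixing subshift of finite type $\Lambda$ with entropy $h_1\in(0,\htop(S))$, and a sequence $h_1<h_2<\cdots$ tending to $\htop(S)$. The set $\Lambda'$ of points with dense orbit in $\Lambda$ has a sparse section. By the Borel ergodic decomposition, $X^\circ$ is a disjoint union of invariant Borel sets $X_j$ whose ergodic measures have entropy in $[0,h_1]$ for $j=1$, and in $(h_{j-1},h_j]$ for $j>1$. The first case gives embeddings $\phi_1$ of $X_1\sqcup\Lambda'$ and $\phi_j$ of $X_j$ for $j>1$.

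Let $N_j\subset X_j$ be the preimage under $\phi_j$ of the images of $\phi_1,\dots,\phi_{j-1}$. Embeddings preserve entropy, so $N=\bigcup_{j>1}N_j$ carries no invariant probability measure. The first case, with target $\Lambda$, gives an embedding $\psi:N\to\Lambda'$. We use $\phi_j$ on $X_j\setminus N$ and $\phi_1\circ\psi$ on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsing}]
We may assume that $\lambda(X)\le1$. Put $D_0=3n$ and define inductively
\[
r_k=\max\big(D_{k-1},\,k+L_{k+1}(2N_k)\big),
\]
where $N_k$ is so large that $D_k\le2^{-k}N_k$. This is possible because $L_{k+1}$ is sublinear. Let $C_k$ be a maximal $N_k$-separated set, and let $G_k=\bigcup_{|i|\le3D_k}T^iC_k$. Any $N_k$ consecutive iterates of $C_k$ are disjoint. Hence $\mu(G_k)\le7\cdot2^{-k}$ for every invariant probability measure $\mu$, and
\[
\frac1{N_k}\sum_{0\le j<N_k}\lambda(T^jG_k)\le 7\cdot2^{-k}.
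\]
Replacing $C_k$ by an iterate, we may assume that $\lambda(G_k)\le7\cdot2^{-k}$. Let $M_k(x)$ be the set of visit times to $C_k$. Its gaps lie in $[N_k,2N_k)$, so (M1) and (M2) hold. The invariant Borel set $X'$ where (M3) holds contains the complement of $\limsup_kG_k$. We conclude by the Borel--Cantelli lemma and Proposition \ref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finitary}, when the support is not minimal]
Take $h(\mu)<\alpha'<\alpha<\htop(S)$, and radii with $r_k\ge k+L_{k+1}$. By the Shannon--McMillan theorem we may choose $W$ so that $B=\{x:x_{[0,n]}\notin W\}$ has measure at most $\delta/8$. Since $\mu$ is aperiodic, any cylinder of positive measure contains one of positive measure whose return times are as large as we wish.

Take such a cylinder with return times at least $n^2$, and cut the return intervals into pieces of lengths $n$ and $n+1$. The first $n$ iterates of the event that $0$ is a cutting point are disjoint, so one of them meets $B$ in measure at most $\delta/(8n)$. Let $M_0$ be the set of visit times to this iterate. Then (M4) holds almost surely.

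As the support is not minimal, some word $w$ with $\mu[w]>0$ does not occur in some point of the support. So for each $k$ there is a cylinder of positive measure, with return times at least $D_k$, on which no occurrence of $w$ starts in $[-3D_k,3D_k]$. Let $M_k$ be its set of visit times. This gives a marker system on an invariant set of measure one, on which $w$ occurs in every point.

On this set the conditions $i\in M_k(x)$ are locally constant in $x$. An occurrence of $w$ keeps every $M_k(x)$ at distance more than $3D_k$. So the levels which come within $4R_k$ of a given integer are locally bounded. Hence the type of each tile is locally constant, and $P(x)\in\{0,1\}^\Z$ depends continuously on $x$.

That a slot is unmatched need not be a local condition, so we balance the brackets. The law $\nu$ of $P(x)$ is ergodic. It is nonatomic, because $P(x)$ is nonempty with arbitrarily long gaps. The density of slots exceeds that of uncovered integers by some $\Delta\in(0,1/3]$. The event that $0$ is covered and is not a slot is a clopen set of $\nu$-measure greater than $1/2$. It contains a set $H$ with $\nu(H)=\Delta$ and $\nu(\partial H)=0$: view $\{0,1\}^\Z$ as a subset of $\mathbb R$ and cut by a half-line. Add a dummy opening bracket at each time at which the orbit of $P(x)$ visits $H$. A slot matched with a dummy stores the fixed letter.

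Counting $+1$ for an opening bracket and $-1$ for a closing one now defines a function of mean zero. By Atkinson's theorem \cite{At}, the Birkhoff sums of an integer-valued function of mean zero over an ergodic system return to $0$ almost surely, in both time directions. So almost surely every bracket is matched. The matching still depends only on $P(x)$, and the proof of Proposition \ref{embed} applies without change.

On an invariant set of measure one, the partner of each slot is now locally constant. Hence so are the labels of $\tau(x)$ and, by induction on $k$, the coordinates $\omega^k_i$. Finally $d(\phi(x),\omega^k_0)\le\epsilon_k$ for all $k$ beyond a locally bounded threshold. Thus $\phi$ is continuous on this set.
\end{proof}

\section{Systems with specification which are not Borel universal}

\subsection{Uniformly recurrent sources}
Let $x_0$ be a uniformly recurrent point of a homeomorphism $T$ of a Polish space, and let $Z$ be the closure of its orbit. A \textbf{partial morphism} from $Z$ to a topological system is an equivariant map which is defined and continuous on a dense invariant set $Z_0\subset Z$. An equivariant Borel map on $Z$ restricts to a partial morphism, since it is continuous on a dense $G_\delta$ set. If $Z$ is compact, every nonempty invariant subset is dense, so a finitary map gives a partial morphism too.

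For every nonempty open $V\subset Z$, the set $N(V)=\{n:T^nx_0\in V\}$ has bounded gaps.

\begin{lemma}\label{synd}
Let $\phi:Z_0\to Y$ be a partial morphism and let $B\subset Y$ be clopen. Either $\phi(Z_0)$ misses $B$, or there is $\ell$ such that every point of $\phi(Z_0)$ visits $B$ in every time interval of length $\ell$.
\end{lemma}

\begin{proof}
If $\phi(Z_0)$ meets $B$, then $\phi(V\cap Z_0)\subset B$ for some nonempty open $V$. For some $\ell$ the open set $\bigcup_{0\le i<\ell}T^{-i}V$ contains the orbit of $x_0$, so it is dense. Thus the relatively closed set $\phi^{-1}(\bigcup_{0\le i<\ell}S^{-i}B)$ is dense in $Z_0$, and equals $Z_0$.
\end{proof}

Fix a countable base $\mathcal V$ of nonempty open subsets of $Z$, stable under $T^{\pm1}$ and under nonempty finite intersections. By Weyl's theorem, if $H\subset\Z$ is infinite then $H\theta$ is dense modulo $1$ for almost every $\theta$. So we can fix an irrational $\theta$ such that
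\begin{equation}\label{weyl}
\big\{\lceil (n+r)/Q\rceil\,\theta:\ n\in N(V)\big\}\text{ is dense in }\mathbb R/\Z
\end{equation}
for all $V\in\mathcal V$ and all integers $Q\ge1$ and $r$.

\subsection{A counterexample with bounded gaps}

\begin{prop}\label{layers}
Let $M$ be a subshift of zero entropy and let $q\ge2$. There is a zero-dimensional system $(Y,S)$ with weak specification and $\log q\le\htop(S)\le\log q+1$, such that any partial morphism from $Z$ to $Y$ yields one from $Z$ to $M$. If $M$ has a point of period $P$ for every $P\ge2$, then $Y$ has Bowen's specification.
\end{prop}

\begin{proof}
Let $p_M(n)$ be the number of words of length $n$ in $M$. Choose $n_1<n_2<\cdots$ with $\log\big(n_k\,p_M(n_k)^2\big)\le2^{-k}n_k$. For $y\in\{0,\dots,q-1\}^\Z$, call $s$ a \emph{$k$-cut} when an occurrence of $0^{n_k}1$ ends at $s-1$. Let $Y$ consist of the tuples $(y,z^1,z^2,\dots)$, where the \emph{base} $y$ is arbitrary and the \emph{layers} $z^k$ are sequences over the alphabet of $M$, such that
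\[
z^k_{[a,b]}\text{ is a word of $M$ whenever $(a,b]$ contains no $k$-cut.}
\]
This is a closed shift-invariant set which factors onto the full $q$-shift. Two $k$-cuts are more than $n_k$ apart. So the layer $z^k$ has at most $n_k\,p_M(n_k)^2$ possible words of length $n_k$. The entropy bounds follow.

Given $\epsilon$, choose $k$ such that two points whose base and first $k$ layers agree on $[-k,k]$ are at distance at most $\epsilon$. We check that $L=2k+2n_k+1$ is a gap function. Let points of $Y$ be prescribed on intervals $[a_j,b_j]$ with gaps at least $L$. Copy the base of the $j$-th point on $[a_j-k-n_k,b_j+k]$, write $0^{n_k}1$ right after it, and fill the rest of the base with zeros.

For $i\le k$, the new base has the same $i$-cuts as the $j$-th point in $(a_j-k,b_j+k]$, and it has an $i$-cut in $(b_j+k,a_{j+1}-k]$. So each of the intervals into which the $i$-cuts divide $\Z$ meets at most one $[a_j-k,b_j+k]$. On the intersection, the $i$-th layer of the $j$-th point is a word of $M$. Extend this word within $M$ to the whole interval. For $i>k$ take any $z^i\in M$. This gives the required point. For Bowen's specification, repeat the prescribed pieces with period $P$, make all choices periodically, and take $z^i\in M$ of period $P$ for $i>k$.

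Finally let $\phi:Z_0\to Y$ be a partial morphism. By Lemma \ref{synd}, in the bases of the points of $\phi(Z_0)$, the letter $1$ either never occurs or occurs with uniformly bounded gaps. In both cases there is no $k$-cut once $k$ is large. The $k$-th layer of $\phi$ is then a partial morphism to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borel}(2) and end of the proof of Theorem \ref{finitary}]
Let $M$ be the Sturmian subshift of slope $\theta$. It has zero entropy and factors onto the rotation by $\theta$. A partial morphism from $Z$ to $M$ would give a continuous $f:Z_0\to\mathbb R/\Z$ with $f\circ T=f+\theta$. Take $V\in\mathcal V$ such that $f(V\cap Z_0)$ has diameter less than $1/10$. For $n,n'\in N(V)$, the open set $T^{-n}V\cap T^{-n'}V$ contains $x_0$, so it meets $Z_0$. Hence $n\theta$ and $n'\theta$ are within $1/10$ of each other. This contradicts \eqref{weyl} with $Q=1$.

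Thus the systems of Proposition \ref{layers} receive no partial morphism from $Z$. This proves Theorem \ref{borel}(2). For Theorem \ref{finitary}, take for $Z$ the minimal support of $\mu$, and choose $\log q>h(\mu)$.
\end{proof}

\subsection{The case of subshifts}
We now prove Theorem \ref{top}(2). The layers become hidden variables. Each layer imposes a condition on the visible letters, and a binary counter shares the free letters among the layers.

Fix disjoint nonempty open arcs $\Gamma_p\subset\mathbb R/\Z$, $p\ge1$. For $b\in\Z$ put $\kappa(b)=p$ if $b\theta\in\Gamma_p$, and $\kappa(b)=1$ if $b\theta$ lies in none of the arcs. Let $J(n)$ be the largest $J\ge1$ with $2^J+J+1\le L(n)$, or $0$ if there is none. Since $J(n)\to\infty$, for each $\ell\ge1$ there is a positive integer $B_\ell$ such that
\[
n+L(n)\le B_\ell\quad\text{whenever }J(n)<\ell .
\]
Put $Q_\ell=2^\ell B_\ell+2$.

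\subsubsection{Admissible sequences}
We consider sequences indexed by $\Z$, or by a ray $(-\infty,b]$. At each position $s$ they carry a letter $y_s\in\{0,1,\star\}$ and an integer \emph{rank} $\varrho_s\ge0$. For every layer $\ell\ge1$ they also carry a bit $\beta_\ell(s)\in\{0,1\}$, an integer age $a_\ell(s)\ge0$ and a clock $t_\ell(s)\in\Z$. Write $c_\ell(s)=\sum_{i<\ell}2^{i-1}\beta_i(s)$. Such a sequence is \textbf{admissible} when, for all $s$ and $\ell$:
\begin{itemize}
\item[(A1)] if $\varrho_s\ge1$, then $y_s=\star$ and the $\varrho_s$ preceding letters are not $\star$;
\item[(A2)] if $\varrho_s<\ell$, then $t_\ell(s)=t_\ell(s-1)+1$, and $a_\ell(s)$ equals $a_\ell(s-1)+1$ when $\beta_\ell(s)=\beta_\ell(s-1)$ and $0$ otherwise;
\item[(A3)] if $\beta_\ell(s-1)=0$ and $\beta_\ell(s)=1$, if $p=\kappa(\lfloor t_\ell(s)/Q_\ell\rfloor)$, and if all ranks on $[s-p,s]$ are less than $\ell$, then $y_s\ne y_{s-p}$;
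\item[(A4)] $a_\ell(s)\le B_\ell\,(1+c_\ell(s))$.
\end{itemize}
Let $Y$ be the closure of the set of letter sequences of admissible sequences on $\Z$.

This subshift is nonempty. Take all ranks zero, let $(\beta_\ell(s))_\ell$ be the $2$-adic digits of $s$, and put $a_\ell(s)=c_\ell(s)$ and $t_\ell(s)=s$. Each $s$ imposes at most one condition $y_s\neq y_{s-p}$. These conditions can be met with letters in $\{0,1\}$ on any right half-line, hence on $\Z$ by compactness.

An admissible ray can always be extended by a \textbf{free step}, defined as follows. Give the new position rank $0$, add $1$ to the $2$-adic integer with digits $(\beta_\ell)_\ell$, and update the ages and clocks by (A2). At most one bit passes from $0$ to $1$, so some letter in $\{0,1\}$ satisfies (A3). Condition (A4) persists, since for each $\ell$ either $\beta_\ell$ changes or $c_\ell$ increases by $1$. In particular every word of an admissible ray is a word of $Y$.

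\subsubsection{$L$ is a gap function}
Consider an admissible ray ending at $b$, and an admissible sequence $\Omega$ on $\Z$ which shows a word $v$ on $[e,e+n)$, where $e-b-1\ge L(n)$. It suffices to extend the ray to $(-\infty,e+n)$ so that it also shows $v$ on $[e,e+n)$. Let $J=J(n)$.

Assume first that $J\ge1$. Let $f$ be the last position in $[e-J,e)$ where $\Omega$ has a $\star$, or $f=e-J-1$ if there is none. Make free steps up to position $f-1$; there are at least $2^J$ of them. Put $y_f=\star$ and $\varrho_f=J$. On $(f,e+n)$, copy the letters of $\Omega$ and replace each of its ranks $\varrho$ by $\min(\varrho,J)$. On $[f,e+n)$, copy the layers $\ell\le J$ from $\Omega$. On the same interval, keep the bits of the layers $\ell>J$ equal to their values at $f-1$, and let their ages and clocks run according to (A2).

Condition (A1) holds at $f$, since the preceding $J$ letters come from free steps. If $s>f$ has rank $j\ge1$, the choice of $f$ ensures that $s-j>f$, so (A1) is inherited from $\Omega$. For $\ell\le J$, conditions (A2)--(A4) are also inherited from $\Omega$: indeed $\varrho_f\ge\ell$, and $c_\ell$ involves only lower layers.

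For $\ell>J$ only (A4) needs a proof. Let $s\in[f,e+n)$ and $s_0=f-1-2^J\ge b$. Then
\[
s-s_0\le n+2^J+J+1\le n+L(n)\le B_\ell .
\]
If $\beta_\ell$ changes after time $s_0$, then $a_\ell(s)\le B_\ell$. Otherwise the last $2^J$ free steps increase $c_\ell$ by $2^J$, while copying the first $J$ bits decreases it by at most $2^J-1$. So $c_\ell(s)\ge c_\ell(s_0)+1$, and
\[
a_\ell(s)\le a_\ell(s_0)+B_\ell\le B_\ell\,(1+c_\ell(s)).
\]

If $J=0$, make free steps up to $e-1$, then append $v$ with rank $0$ and with all bits frozen. The last argument applies with $s_0=e-2$, since $s-s_0\le n+1\le B_\ell$.

\subsubsection{There is no partial morphism from $Z$ to $Y$}
By (A4) we have $a_\ell\le2^{\ell-1}B_\ell$. So, along any $Q_\ell$ consecutive positions of rank less than $\ell$, the bit $\beta_\ell$ changes at least twice. In particular it passes from $0$ to $1$ at one of them.

Let $\phi:Z_0\to Y$ be a partial morphism. By Lemma \ref{synd} there is $\ell$ such that no word $u\star$ with $u\in\{0,1\}^\ell$ occurs in $\phi(Z_0)$. Put $Q=Q_\ell$. Choose $V\in\mathcal V$ such that $\phi(z)_{[0,2Q)}$ is constant on $V\cap Z_0$, and choose $p\ge1$ with $V'=V\cap T^pV\ne\emptyset$.

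By \eqref{weyl} there is a finite $F\subset N(V')$ such that, for each $0\le r<Q$, the set $\{\lceil(n+r)/Q\rceil\theta:n\in F\}$ meets every translate of $\Gamma_p$. Hence
\begin{equation}\label{color}
\text{for every $r\in\Z$ there is $n\in F$ with }\kappa\big(\lceil(n+r)/Q\rceil\big)=p.
\end{equation}
The open set $\bigcap_{n\in F}T^{-n}V'$ contains $x_0$, so it contains some $z\in Z_0$. Then $y=\phi(z)$ satisfies $y_s=y_{s-p}$ for all $s\in F+[0,2Q)$.

Let $I$ be a finite interval containing $F+[-p,2Q)$. On the $\ell$-neighborhood of $I$, the point $y$ agrees with the letters of an admissible sequence. By (A1) and the choice of $\ell$, all ranks of this sequence on $I$ are less than $\ell$. So $t_\ell(s)=s+r$ on $I$ for some $r\in\Z$. Take $n$ as in \eqref{color}. The $Q$ consecutive positions $s$ with $\lfloor(s+r)/Q\rfloor=\lceil(n+r)/Q\rceil$ lie in $[n,n+2Q)$. At one of them $\beta_\ell$ passes from $0$ to $1$, and (A3) gives $y_s\neq y_{s-p}$. This is a contradiction.

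The same argument excludes a point $y\in Y$ of period $p$. For $\ell>p$ it contains no word $u\star$ with $u\in\{0,1\}^\ell$. Since $\theta$ is irrational, $\kappa$ takes the value $p$ with bounded gaps. So (A3) gives $y_s\ne y_{s-p}$ somewhere in every long interval.

The product of $Y$ with a large full shift keeps all these properties and has large entropy. This proves Theorem \ref{top}(2).\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z$ be a minimal subset of $X$. It carries an invariant measure, so every invariant full set meets $Z$ in a dense set. An equivariant map which is continuous on a full set therefore restricts to a partial morphism on $Z$. The two constructions above give the first two assertions, taking $L$ sublinear and unbounded in the second.

For the last assertion we have $Z=X$. Let $M$ be the closure of the orbits of $(01)^\infty$ and of $((01)^j0)^\infty$, $j\ge1$. Its other points contain $00$ exactly once. So $M$ is countable and has zero entropy. It has a point of every period $P\ge2$ and no fixed point. Let $\psi:Z_0\to M$ be a partial morphism. By Lemma \ref{synd} applied to the cylinder $[00]$, its image is a finite set of periodic points. Hence $\psi\circ T^P=\psi$ for some $P\ge1$. As $T^P$ is minimal, $\psi$ is constant, and its value is a fixed point. This is impossible, and Proposition \ref{layers} concludes the proof.
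\end{proof}

\end{document}
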